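\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\AS}{\mathrm{AS}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PAm}{\mathrm{PA}^{-}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Repl}{\mathrm{ZF_{base}}+\mathrm{Repl}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\Sot}{\mathrm{S}^{1}_{2}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\PC}[1]{\mathrm{PC}[#1]}
\newcommand{\sPC}[1]{\mathrm{sPC}[#1]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
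\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pt}[1]{\par\smallskip\textup{\textbf{#1.}}\ }

\begin{document}

\title{Internal categoricity implies induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to Dedekind's categoricity theorem. If predicative comprehension over adjunctive set theory proves a first-order scheme categorical, then it also proves that every infinite strong model of the scheme yields a least cut, and hence a model of full induction. It follows that induction is the initial categorical sequential scheme, which characterizes it up to bi-interpretability. Completeness, unlike categoricity, does not require induction. The same method shows how far internal categoricity reaches: over this base, the sentences whose truth value is fixed by the replacement scheme are exactly those equivalent to sentences of finite-order arithmetic. Moreover, no scheme axiomatizing $\ZF$ is strongly internally categorical, which settles a question left open by Enayat, Łełyk and Molenda.
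\end{abstract}

\maketitle

\section*{Introduction}

Categoricity theorems are often offered as evidence that arithmetic and set theory have a determinate subject matter. Such evidence counts for little if the proof assumes more than it secures. This has led to the study of \emph{internal} categoricity, where the theorems of Dedekind and Zermelo are derived in a deductive system, without full second-order semantics (see \cite{BW}, \cite{MV}). Enayat and Łełyk \cite{EL} turned internal categoricity into a property of arbitrary first-order schemes. Gruza and Łełyk \cite{GL} then made the metatheory a parameter. They showed that for the induction scheme the weakest choice suffices, namely predicative comprehension over adjunctive set theory $\AS$. This base does not even prove that a model of induction exists. Two questions arise. Can something weaker than induction describe an infinite structure categorically? And how far beyond the natural numbers can such descriptions reach?

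\bigskip

The first question belongs to a longer search for a sense in which $\PA$ is a minimal theory with a categoricity-like property. Enayat \cite{Ena} raised the problem for solidity, but $\PA$ turned out to have solid subtheories that do not interpret it \cite{GKL}. For schemes, \cite[Section 4]{GL} rules out finitely axiomatizable subtheories of $\PA$, and also gives a categorical scheme whose instances are strictly weaker than $\PA$. The closest positive result comes from reverse mathematics. Answering a question from \cite{SY}, Kołodziejczyk and Yokoyama \cite{KY} showed that, over $\mathsf{RCA}_0^*$, the categoricity of a second-order sentence which $\mathsf{WKL}_0^*$ proves to hold of the natural numbers implies $\Sigma^0_1$ induction. Their setting allows more sentences and less comprehension than the present one.

\bigskip

Our main result (Theorem \ref{main}) is that full induction is unavoidable. If a scheme in any language is categorical in $\AS$, then one first-order formula defines a least cut from any of its infinite strong models. Dedekind obtained the natural numbers from an infinite system by an impredicative intersection; a categoricity proof makes that intersection predicative. Consequently, the induction scheme is interpretable, in an essentially unique way, in every sequential scheme that is standalone categorical in $\AS$, and this characterizes it up to bi-interpretability (Theorem \ref{initial}). The hypothesis cannot be weakened to completeness. For each $n\geq1$ there is a scheme between $\IS{n}$ and $\PA$ that is complete in $\AS$ and does not interpret $\IS{n+1}$ (Theorem \ref{cheap}).

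\bigskip

The answer to the second question is finite-order arithmetic. No consistent first-order metatheory makes a scheme categorical if it has a full model of size at least $\beth_\omega$ (Theorem \ref{size}). Over $\AS$, Kreisel's argument for the determinacy of the continuum hypothesis \cite{Kre} applies exactly to the sentences equivalent to a statement about some $V_{\omega+n}$ (Theorem \ref{definite}). Finally, if $\ZF$ is consistent, then no scheme axiomatizing it is strongly internally categorical (Theorem \ref{noZF}). Strong internal categoricity was claimed for the Replacement--Tarski scheme in \cite[Theorem 77]{EL}. The claim was withdrawn in \cite{ELc}, and the question is listed as open in \cite{ELM}.

\bigskip

Section 1 fixes the terminology. Section 2 develops the method, which is to glue two structures along a cut and to ask what one of them can learn about the other. Its closest precedent is \cite[Theorem 5.5b]{GL}, where two copies of a model of $\ZF$ are linked along their ordinals and an automorphism excludes a definable isomorphism. We link along arbitrary cuts, and we replace automorphisms by back-and-forth relations of a fixed finite depth. These are first-order definable, which is what produces the least cut. Section 3 treats arithmetic and Section 4 treats set theory.

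\section{Preliminaries}

We use the notions of \cite{GL}, restated semantically. Languages are finite and relational. A \emph{scheme} $\tau(P)$ is a sentence of a language $\cL_\tau$ expanded by a unary predicate $P$, and $\tau(\cL_\tau)$ is the theory of its instances, with parameters. The theory $\AS$ says that an empty set exists and that $a\cup\{b\}$ always exists; extensionality is not assumed. A theory is \emph{sequential} if some formula, which we fix and write as $\in$, provably satisfies $\AS$. A scheme is sequential if the theory of its parameter-free instances is.

\begin{defn}
A \emph{frame over} a sequential theory $T$ is a pair $(\cK,\cX)$, where $\cK\vDash T$ and $\cX$ is a family of finitary relations on $K$ that contains the relations of $\cK$ and is closed under first-order definitions with parameters from $K$. Members of $\cX$ are \emph{classes}. In a \emph{standalone} frame we require closure only under definitions without parameters from $K$. If $T$ is not mentioned, it is $\AS$.
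\end{defn}

In $\AS$ every tuple has a Kuratowski code, and an object codes at most one tuple of a given length. So frames and standalone frames over $T$ are just the models of the predicative comprehension theories $\PC{T}$ and $\sPC{T}$ of \cite{GL}.

\bigskip

A \emph{domain} is the quotient of a class by a class equivalence relation. A relation between domains is called a class if its preimage is one. A \emph{class structure} consists of a domain and class relations on it; by coding tuples, we may assume that its elements are represented by single objects. A class structure $\cM$ is a \emph{strong model} of $\tau$ if $(\cM,Y)\vDash\tau$ for all classes $Y\subseteq M$. A class model of a sequential theory $T$, with all class relations on it, is a frame over $T$, called the \emph{induced} frame. For sequential $\tau$, the models of $\PC{\tau}$ are the frames whose ground structure is a strong model of $\tau$, and likewise for $\sPC{\tau}$. An \emph{interpretation} of a scheme $\sigma$ in $\tau$ is a parameter-free translation that, provably in $\sPC{\tau}$, defines a strong model of $\sigma$.

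\begin{defn}
Let $T$ be a sequential first-order theory.
\pt{a} $\tau$ is \emph{categorical in} $T$ if, in every frame over $T$, any two strong models of $\tau$ are isomorphic via a class.
\pt{b} A sentence is \emph{definite for $\tau$ in} $T$ if, in every frame over $T$, any two strong models of $\tau$ agree on it. If all $\cL_\tau$-sentences are definite, $\tau$ is \emph{complete in} $T$.
\end{defn}

The standalone versions quantify over standalone frames, and are therefore stronger. Categoricity in $\AS$ amounts to categoricity in all sequential theories. By compactness, if $\tau$ is categorical in $T$, or a given sentence is definite in $T$, then the same holds in a finite sequential subtheory of $T$.

\bigskip

A \emph{number system} is a class model of $\PAm$. Every sequential theory interprets both $\PAm$ and $\Sot$ without parameters (see \cite{Vsmall}), and $\PAm$ is sequential \cite{Jer}. A \emph{cut} is a class that is a nonempty initial segment closed under successor; it need not be proper. By Solovay's shortening method, every cut contains a cut closed under addition and multiplication. So a least cut, if it exists, is a strong model of the induction scheme $\PAm+\Ind$. We rely on the following known results.

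\begin{fact}[{\cite[Theorems 4.1 and 3.4]{GL}}]\label{fGL}
\leavevmode
\pt{a} $\PAm+\Ind$ is standalone categorical in $\AS$.
\pt{b} If $\tau$ is strongly internally categorical in the sense of \cite{EL}, then $\tau$ is categorical in the theory $\tau(\cL_\tau)$.
\end{fact}

\begin{fact}[\cite{Vvaught}]\label{fV}
Every r.e.\ sequential theory is axiomatized by the instances of a single scheme, and also by the parameter-free instances of that scheme.
\end{fact}

\begin{fact}[\cite{Pud}, \cite{Vint}, \cite{Vsmall}]\label{fP}
\leavevmode
\pt{a} Let the sentence $B$ axiomatize a sequential theory, and let $\con(B)$ state its consistency for proofs of suitably restricted formula complexity. This is the universal closure of a bounded formula, and $B$ and $\Sot+\con(B)$ interpret each other without parameters.
\pt{b} In a standalone frame, any two class models of $\Sot$ have cuts, closed under the operations of $\Sot$, that are isomorphic via a class.
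\end{fact}

\section{Ground work}

\subsection{Amalgams}

Let $\cA$ and $\cB$ be models of sequential theories, each with a definable model of $\PAm$. Let $I$ be a nonempty initial segment of the numbers of $\cA$, closed under successor, and identified with an initial segment of the numbers of $\cB$. The \emph{linked pair} $[\cA,\cB]_I$ is the two-sorted structure with sorts $\cA$ and $\cB$ and just one relation between the sorts:
\[
\Lambda(x,y)\iff x\in A\text{ and }y\in B\text{ represent the same element of }I.
\]

\begin{lem}\label{amalgam}
A fixed parameter-free formula defines in $[\cA,\cB]_I$ a relation $\in^*$ on $A\times B$ that satisfies $\AS$.
\end{lem}

\begin{proof}
For $s$ in either sort and $i\in I$, let $s[i]$ consist of those $x$ for which some member of $s$ codes a pair $\langle u,x\rangle$ with $u$ representing $i$. Call $j\in I$ a \emph{bound} for $(s,t)\in A\times B$ if $s[i]$ and $t[i]$ are empty for all $i\geq j$ in $I$. Put
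\[
(x,y)\in^*(s,t)\iff (s,t)\text{ has a bound, and }(\exists i\in I)\,(x\in s[i]\land y\in t[i]).
\]
This is expressible using $\Lambda$. A pair of empty sets has no $\in^*$-members. To adjoin $(x,y)$ to $(s,t)$, we may assume that $(s,t)$ has a bound $j$, since otherwise it has no members and can be replaced by a pair of empty sets. Let $u\in A$ and $v\in B$ represent $j$. Adjoin a code of $\langle u,x\rangle$ to $s$ and a code of $\langle v,y\rangle$ to $t$. The resulting pair has bound $j+1$, and its members are $(x,y)$ and the members of $(s,t)$.
\end{proof}

\begin{defn}
The \emph{amalgam} $\cA\otimes_I\cB$ is the frame on $(A\times B,\in^*)$ whose classes are the relations definable with parameters in $[\cA,\cB]_I$. In the standalone amalgam, parameters are not allowed.
\end{defn}

Via the projections, $\cA$ and $\cB$ are class structures of the amalgam. A relation on $A$ or $B$ is a class exactly when it is definable in the linked pair.

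\subsection{Changing the metatheory}

An amalgam is a frame over $\AS$ only. To handle other metatheories, we carry out the Ehrenfeucht--Mostowski construction \cite{EM} inside a frame.

\begin{lem}\label{stretch}
Let $T$ be a finite sequential theory. Suppose that a frame has a class model $\cN$ of $\PA+\Con(T)$ and a class linear order $L$. Then it has a class model $\cE$ of $T$ and a class injection $L\to E$. Both are defined from $\in$, $\cN$ and $L$ by parameter-free formulas depending only on $T$.
\end{lem}

\begin{proof}
Let $T'$ be a universal Skolem form of $T$. Provably in $\PA$, the theory $T$ has no finite models. Hence, by Ramsey's theorem in $\cN$, it is consistent with $T'$ that new constants $c_q$, for $q\in N$, are distinct order indiscernibles. The arithmetized completeness theorem gives an $\cN$-definable completion of this theory. Its closed terms in the sense of $\cN$ form a class model $\cH$ of $T'$.

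By a \emph{sequence} of length $k\in N$ we mean an object whose members code the graph of a function $[0,k)\to L$. A \emph{pattern} of a sequence $s$ is an $\cN$-coded sequence $\pi$ of numbers, of the same length, such that $\pi_i\leq\pi_j$ iff $s_i\leq s_j$. There is a cut $C$, closed under addition, such that sequences with lengths in $C$ can be concatenated and have patterns. Indeed, a concatenation is built by adjoining one entry at a time, and a pattern is obtained by coding $\{(i,j):s_i\leq s_j\}$ in $\cN$ one bit at a time. These arguments use induction for finitely many formulas, up to a polynomial in the lengths. The numbers up to which those formulas satisfy induction, for all values of the parameters, form a cut. We shorten it to a cut $C$ closed under addition and multiplication.

The elements of $\cE$ are represented by pairs $(t,s)$, where $s$ is a sequence of length $k\in C$ and $t$ is an $\cN$-term in the variables $v_i$, $i<k$. Consider a list $(t_1,s_1),\dots,(t_m,s_m)$, with $m$ standard. Take a pattern of the concatenation of the $s_j$, and split it into corresponding blocks $\pi^1,\dots,\pi^m$. Substituting $c_{\pi^j_i}$ for $v_i$ in $t_j$ gives $m$ elements of $\cH$, which we call a \emph{realization} of the list. By indiscernibility, all realizations of a list satisfy the same atomic formulas. Also, a realization of a list restricts to a realization of each sublist.

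Declare an atomic formula true of a list if it is true of its realizations; this includes equality and the graphs of the Skolem functions. The Skolem functions are total: apply the function symbol to the terms, with variables shifted, and concatenate the sequences. The equality axioms and the axioms of $T'$ are universal, so they pass from $\cH$ to $\cE$. Finally, $\ell\mapsto(v_0,\langle\ell\rangle)$ is injective because the $c_q$ are distinct.
\end{proof}

\subsection{Separation over a cut}

Fix a frame, a number system $\cN$ and a class structure $\cM$. Let $\cK=(K,\in,\cN,\cM)$ be the first-order structure on the objects of the frame, with predicates for $\in$ and for the classes making up $\cN$ and $\cM$. If a linear order on $M$ is given, we include it in $\cK$.

\begin{defn}
For $X\subseteq N$ we define equivalence relations $\sim^X_k$ on tuples of equal length from $K$.
\begin{itemize}
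\item $\bar a\sim^X_0\bar b$ if $\bar a$ and $\bar b$ satisfy the same atomic formulas in $\cK$ and, for all $j$ and all $i\in X$, $a_j$ represents $i$ iff $b_j$ does.
\item $\bar a\sim^X_{k+1}\bar b$ if $\forall a'\exists b'\,(\bar aa'\sim^X_k\bar bb')$ and $\forall b'\exists a'\,(\bar aa'\sim^X_k\bar bb')$.
\end{itemize}
We say that $X$ \emph{$(n,r)$-separates} $\cM$ if there is $\bar p\in K^r$ such that $\bar pa\not\sim^X_n\bar pb$ whenever $a$ and $b$ represent distinct elements of $M$.
\end{defn}

Three properties follow at once by induction on $k$. The relation $\sim^X_{k+1}$ refines $\sim^X_k$. For fixed $k$ and a fixed length of tuples, $\sim^X_k$ is uniformly first-order definable in $(\cK,X)$. And if $X\subseteq Y$, then $\sim^Y_k$ refines $\sim^X_k$, so that \emph{every superset of a separating set is separating}. The last property holds whether or not $X$ is definable from $Y$.

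\begin{lem}\label{separation}
\leavevmode
\pt{a} Let $\tau$ be (standalone) categorical in $\AS$. There are $n,r\in\omega$ such that, in every (standalone) frame, every cut of a number system $\cN$ $(n,r)$-separates every strong model $\cM$ of $\tau$.
\pt{b} If $\tau$ is categorical in a finite sequential theory $T$, the same holds in every frame, provided that $\cN\vDash\PA+\Con(T)$ and that $M$ is given with a class linear order.
\end{lem}

\begin{proof}
In case a, put $T=\AS$. In the standalone version, omit all object parameters below.

Expand the language of $T$ by predicates for two $\cL_\tau$-structures. Consider the theory consisting of $T$ and the statements that both structures satisfy $\tau$ for all definable subsets. The definable relations of any of its models form a frame over $T$, so in each model some formula defines an isomorphism. By compactness, finitely many formulas $\theta_1,\dots,\theta_m$ suffice. Thus, for any two strong models in any frame over $T$, some $\theta_j$ with some parameters defines an isomorphism between them.

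Now let $I$ be a cut of $\cN$. The amalgam $\cK\otimes_I\cK$ contains two copies $\cM_1,\cM_2$ of $\cM$. Every relation definable in $[\cK,\cK]_I$ is definable in $(\cK,I)$, so it is a class of the original frame. Hence both copies are strong models of $\tau$ in the amalgam. In case a, some $\theta_j$ therefore defines an isomorphism between them. In case b, apply Lemma \ref{stretch} in the amalgam to the first copy of $\cN$ and the ordered sum $L=M_1+M_2$. The images of $\cM_1$ and $\cM_2$ are strong models in the frame induced on $\cE$, and some $\theta_j$ defines an isomorphism there.

All these constructions are given by fixed formulas. Translating the $\theta_j$ through them, we obtain finitely many formulas $\chi_j(\bar z,x;\bar w,y)$ in the language of the linked pair, with $\bar z,x$ of the first sort and $\bar w,y$ of the second. They depend neither on the frame nor on $I$, and for some $j,\bar p,\bar q$ the formula $\chi_j(\bar p,x;\bar q,y)$ defines an isomorphism $\cM_1\to\cM_2$. Let $n$ bound their quantifier ranks and let $r$ be the length of $\bar z$.

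We claim that if $\bar a\sim^I_k\bar b$, then
\[
[\cK,\cK]_I\vDash\varphi(\bar a;\bar d)\leftrightarrow\varphi(\bar b;\bar d)
\]
for all $\varphi$ of quantifier rank at most $k$ and all $\bar d$ from the second sort. For atomic formulas, including $\Lambda$, this follows from $\bar a\sim^I_0\bar b$. Connectives are immediate. For a quantifier over the second sort, use the same witness on both sides. For a quantifier over the first sort, use the back-and-forth clause.

Suppose that $a,b$ represent elements of $M$ and $\bar pa\sim^I_n\bar pb$. By the claim, the isomorphism sends these elements to the same element of $M_2$. So they are equal.
\end{proof}

\subsection{Finite domains}

We use St\"ackel's definition of finiteness, which does not presuppose the natural numbers.

\begin{defn}
A domain is \emph{finite} if it has a class linear order in which every nonempty subclass has a least and a greatest element. Otherwise it is \emph{infinite}.
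\end{defn}

\begin{lem}\label{finite}
The following hold in every frame.
\pt{a} If $c$ belongs to all cuts of a number system, then $[0,c]$ is finite.
\pt{b} Subclasses, binary products and class images of finite domains are finite.
\pt{c} If $S$ is finite and $R\subseteq U\times S$ is a class with pairwise distinct sections $R_u$, then $U$ is finite.
\pt{d} Class models of sequential theories are infinite.
\end{lem}

\begin{proof}
a. If a nonempty class $Y\subseteq[0,c]$ had no least element, its strict lower bounds would form a cut omitting $c$. Applying this to the upper bounds of $Y$ in $[0,c]$ gives a least upper bound, which belongs to $Y$ by discreteness.

b. Restrict the order to a subclass, order a product lexicographically, and order an image by least preimages.

c. We may assume that $S$ is nonempty. Order $U$ lexicographically by the characteristic functions of the sections; this is a linear order, since first differences exist. Let $Y\subseteq U$ be a nonempty class. We claim that for each $s\in S$ some $u\in Y$ has the lexicographically least restriction to $\{s':s'\leq s\}$. Let $s$ be the least counterexample. It is the first element of $S$ or has an immediate predecessor, so some $u\in Y$ has the least restriction to $\{s':s'<s\}$. If some $v\in Y$ agrees with $u$ below $s$ and has $s\notin R_v$, then $v$ works for $s$. Otherwise $u$ does. This proves the claim, and the last element of $S$ gives the minimum of $Y$. The maximum is obtained symmetrically.

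d. Let $<$ witness that a nonempty domain is finite, and let $\prec$ be any class linear order on it. By induction along $<$, each $\{s':s'\leq s\}$ has a $\prec$-greatest element, so the whole domain has one. Hence number systems are infinite. A sequential structure has a number system that is a quotient of a subclass, so part b applies.
\end{proof}

\section{Minimality of the induction scheme}

\subsection{Categoricity requires induction}

We now show that the intersection of all cuts consists of the numbers too small to separate the model. The definition is reminiscent of the usual definition of the standard cut in a $\Sigma_n$-pointwise definable model (see \cite{EL}).

\begin{thm}\label{main}
\leavevmode
\pt{a} Let $\tau$ be categorical in $\AS$. There is a parameter-free formula $\nu(x)$ such that in every frame, for every number system $\cN$ and every infinite strong model $\cM$ of $\tau$, the formula $\nu$ defines in $(K,\in,\cN,\cM)$ the least cut of $\cN$. In particular, $\PC{\AS}$ proves that if $\tau$ has an infinite strong model, then $\PAm+\Ind$ has a strong model.
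\pt{b} If $\tau$ is categorical in a finite sequential theory $T$, then a fixed formula likewise defines the least cut of $\cN$, provided that $\cN\vDash\PA+\Con(T)$ and that $M$ is given with a class linear order.
\end{thm}

\begin{proof}
Take $n$ and $r$ from Lemma \ref{separation}, and let
\[
\nu(c)\iff c\in N\text{ and }[0,c]\text{ does not $(n,r)$-separate }\cM.
\]
This is a first-order condition on $c$ in $\cK$. Let $J$ be the intersection of all cuts of $\cN$. It is an initial segment containing $0$ and closed under successor. It suffices to show that $\nu$ defines $J$, since then $J$ is a class.

\bigskip

Suppose that $c\notin J$. Then some cut $I$ is contained in $[0,c]$. By Lemma \ref{separation}, $I$ separates $\cM$, and so does its superset $[0,c]$. Thus $\nu(c)$ fails.

\bigskip

Suppose that $c\in J$, and write $\sim_k$ for $\sim^{[0,c]}_k$. We show, by external induction on $k$, that the domains $K^m/{\sim_k}$ are finite for all $m\in\omega$. The $\sim_0$-class of a tuple is determined by its atomic type, of which there is a standard finite number, together with one number for each coordinate: the element of $[0,c]$ that the coordinate represents, or $c+1$ if there is none. So $K^m/{\sim_0}$ is finite by parts a and b of Lemma \ref{finite}. The $\sim_{k+1}$-class of $\bar a$ is determined by the set of $\sim_k$-classes of the tuples $\bar aa'$. So the induction step follows from Lemma \ref{finite}c, with $S=K^{m+1}/{\sim_k}$.

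If $[0,c]$ separated $\cM$ with parameters $\bar p$, then sending the $\sim_n$-class of $\bar pa$ to the element represented by $a$ would map a subclass of $K^{r+1}/{\sim_n}$ onto $M$. This would make $M$ finite. Thus $\nu(c)$ holds.
\end{proof}

Part b shows that the result does not stem from the weakness of $\AS$. The theories $\PA$, $\mathrm{Z}_2$ and $\ZFC$ prove the consistency of each of their finite subtheories. So if $\tau$ is categorical in one of them, taken as a first-order theory, then in any frame over that theory an infinite, linearly ordered strong model of $\tau$ yields a least cut.

\begin{cor}\label{seq}
Let $\tau$ be a sequential scheme that is categorical in $\AS$.
\pt{a} Some parameter-free translation defines, provably in $\PC{\tau}$, a strong model of $\PAm+\Ind$. Thus $\tau(\cL_\tau)$ interprets $\PA$ with induction for all $\cL_\tau$-formulas.
\pt{b} If $\tau$ is standalone categorical in $\AS$, then the scheme $\tau$ interprets the scheme $\PAm+\Ind$.
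\pt{c} If $\tau$ is in the language of arithmetic and $\tau(\cL_\tau)$ lies between $\PAm$ and $\PA$, then $\PA$ is axiomatized over $\tau(\cL_\tau)$ by one sentence.
\end{cor}

\begin{proof}
a. Apply Theorem \ref{main} to the ground structure, which is infinite by Lemma \ref{finite}d, and to a number system defined without parameters.

b. In a model of $\sPC{\tau}$, take $n$ and $r$ from the standalone version of Lemma \ref{separation}. As before, the class defined by $\nu$ is contained in every cut. Now close the classes under definitions with object parameters. Each cut of the resulting frame contains a cut of the original one, namely the intersection of all cuts defined by the same formula as the object parameters vary. So the two frames have the same $J$. The proof that $\nu$ holds on $J$ used only that $M$ is infinite, so it applies in the larger frame. Hence $\nu$ defines $J$.

c. Take both $\cN$ and $\cM$ to be the ground structure. Then $\tau(\cL_\tau)$ proves that $\nu$ defines a cut contained in every definable cut. So $\PA\vdash\forall x\,\nu(x)$, and $\tau(\cL_\tau)+\forall x\,\nu(x)\vdash\PA$.
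\end{proof}

\begin{thm}\label{initial}
Consider the sequential schemes that are standalone categorical in $\AS$. The scheme $\PAm+\Ind$ is one of them, and up to isomorphism it has exactly one interpretation in each of them. Any of them with this property is bi-interpretable with $\PAm+\Ind$.
\end{thm}

\begin{proof}
Existence is Corollary \ref{seq}b. Membership and uniqueness follow from Fact \ref{fGL}a. If $\sigma$ has the same property, then $\sigma$ and $\PAm+\Ind$ interpret each other. Both composites are self-interpretations, so by uniqueness they are isomorphic to the identities.
\end{proof}

We leave open whether the two provisos of Theorem \ref{main}b can be removed. Our argument also says nothing about schemes that are only categorical in every cardinality, because the two copies in an amalgam need not be equinumerous.

\subsection{Completeness does not}

Agreement on all sentences can be enforced without induction. The scheme below says that the theory of the universe is lexicographically least among the theories of class models. Like the theories of Kraj\'i\v{c}ek \cite{Kra}, it constrains all interpretations at once, while any finitely many of the constraints are easy to meet.

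\begin{lem}\label{transfer}
Let the sentence $B$ axiomatize a sequential theory. In a standalone frame, let $\cM_1$ be a class model of $B$, and let $\cM_2$ be a class model of a sequential theory. Then the standalone frame induced on $\cM_2$ has a class model of $B$.
\end{lem}

\begin{proof}
By Fact \ref{fP}a, $\cM_1$ interprets a model of $\Sot+\con(B)$. Also, $\cM_2$ interprets a model of $\Sot$. Take isomorphic cuts as in Fact \ref{fP}b. Both satisfy $\Sot+\con(B)$, since bounded formulas are absolute for such cuts. The second is a class of the induced frame, and it interprets $B$ by Fact \ref{fP}a.
\end{proof}

\begin{lem}\label{single}
Let the sentence $A$ axiomatize a sequential $\cL$-theory, and let $\sigma_0,\sigma_1,\dots$ be a computable sequence of $\cL$-schemes. There is a scheme $\tau$ such that $\tau(\cL)$ is equivalent to $A+\bigcup_j\sigma_j(\cL)$ and, in any standalone frame, every strong model of $\tau$ is a strong model of each $A\land\sigma_j$.
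\end{lem}

\begin{proof}
Apply Fact \ref{fV} to the theory $A+\{\sigma_j(Q):j\in\omega\}$ in the language $\cL\cup\{Q\}$, obtaining a scheme $\upsilon(Q,P)$. Let $P_0$ and $P_1$ consist of those $x$ for which $P$ contains a code of $\langle e,x\rangle$ with $e$ empty and nonempty, respectively. Put $\tau(P)=A\land\upsilon(P_0,P_1)$.

Let $\cM$ be a strong model of $\tau$ and $Q\subseteq M$ a class. Every pair of subclasses of $M$ has the form $(P_0,P_1)$. So $(\cM,Q)$ satisfies all parameter-free instances of $\upsilon$, and hence all $\sigma_j(Q)$. In particular, $\tau(\cL)$ proves $A+\bigcup_j\sigma_j(\cL)$. Conversely, let $\cM$ satisfy the latter theory and let $P$ be definable in it. Then $(\cM,P_0)$ satisfies all $\sigma_j(Q)$. So it satisfies all instances of $\upsilon$, including the one for $P_1$.
\end{proof}

\begin{thm}\label{cheap}
\leavevmode
\pt{a} Let the sentence $A$ axiomatize a sequential $\cL$-theory. There is an $\cL$-scheme $\tau_A$, standalone complete in $\AS$, such that $\tau_A(\cL)\vdash A$ and every model of $A$ interprets, with parameters, a model of each finite part of $\tau_A(\cL)$.
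\pt{b} For each $n\geq1$ there is an arithmetical scheme $\tau$, standalone complete in $\AS$, such that $\tau(\cL_\tau)$ lies between $\IS{n}$ and $\PA$ and has a model that interprets no model of $\IS{n+1}$.
\end{thm}

\begin{proof}
a. Enumerate the $\cL$-sentences computably as $\alpha_0,\alpha_1,\dots$. For a binary string $s$ of length $k$, let $\varphi_s$ be the conjunction, over $i<k$, of $\alpha_i$ if $s_i=0$ and of $\lnot\alpha_i$ if $s_i=1$. Every structure satisfies $\varphi_s$ for exactly one $s$ of length $k$, which we call its \emph{$k$-string}. For strings $s<_{\mathrm{lex}}t$ of equal length, let $\sigma_{s,t}(P)$ be
\[
\varphi_t\ \rightarrow\ \text{``$P$ does not code a class model of $A\land\varphi_s$''}.
\]
Let $\tau_A$ be the scheme that Lemma \ref{single} provides for this family.

Suppose that strong models $\cM_1,\cM_2$ of $\tau_A$ disagree on a sentence. Then for some $k$ they have distinct $k$-strings $s$ and $t$, say with $s<_{\mathrm{lex}}t$. By Lemma \ref{transfer}, a subclass of $M_2$ codes in $\cM_2$ a model of $A\land\varphi_s$. This violates $\sigma_{s,t}$. So $\tau_A$ is standalone complete in $\AS$.

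Let $\Delta$ be a finite set of instances of the $\sigma_{s,t}$, involving strings of length at most $k$. A model of $A$ that violates $\Delta$ interprets a model of $A$ with a lexicographically smaller $k$-string. So, starting from any model of $A$, we reach a model of $A+\Delta$ in fewer than $2^k$ steps.

\bigskip

b. For $n\geq1$, the theory $\IS{n}$ is finitely axiomatizable and $\IS{n+1}\vdash\Con(\IS{n})$ (see \cite{HP}). Apply part a with $A=\IS{n}$ and $\alpha_0=\IS{n+1}$, and let $\tau$ be
\[
A\ \land\ (\alpha_0\rightarrow\Ind)\ \land\ (\lnot\alpha_0\rightarrow\tau_A).
\]
Its instances imply $\IS{n}$ and are provable in $\PA$. Consider two strong models of $\tau$. If both satisfy $\alpha_0$, they are isomorphic by Fact \ref{fGL}a. If neither does, they are elementarily equivalent by part a. If exactly one does, then by Lemma \ref{transfer} the other violates $\sigma_{\langle0\rangle,\langle1\rangle}$, which is impossible. So $\tau$ is standalone complete in $\AS$.

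Some model of $\IS{n}$ interprets no model of $\IS{n+1}$, even with parameters. Otherwise, by compactness, finitely many translations would suffice for all models. Then $\IS{n+1}$ would prove $\Con(\IS{n})\rightarrow\Con(\IS{n+1})$, contrary to the second incompleteness theorem. Applying part a to such a model shows that $\tau_A(\cL)+\lnot\alpha_0$ is consistent. Any model of this theory satisfies $\tau(\cL_\tau)$ and, by $\sigma_{\langle0\rangle,\langle1\rangle}$, interprets no model of $\IS{n+1}$.
\end{proof}

\section{The limits of definiteness in set theory}

We first apply Lemma \ref{separation} to \emph{full} models of a scheme, that is, to structures satisfying it for all subsets.

\begin{thm}\label{size}
If $\tau$ is categorical in some consistent sequential theory, then there is $n\in\omega$ such that every full model of $\tau$ has cardinality at most $\beth_n$.
\end{thm}

\begin{proof}
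We may assume that the theory is finite; take $n$ and $r$ from Lemma \ref{separation}b. Let $\cM$ be a full model, with any linear order. Put a relation satisfying $\AS$ on a set $K\supseteq M\cup\omega$, take all relations as classes, and let $\cN$ be the standard model. Then $\omega$ $(n,r)$-separates $\cM$. On each $K^m$, the relation $\sim^\omega_0$ has countably many classes, so by induction $\sim^\omega_k$ has at most $\beth_k$. Hence $|M|\leq\beth_n$.
\end{proof}

Every $\beth_n$ is attained, since adding a sort with full comprehension preserves categoricity in $\AS$ \cite[Section 3.3]{GL}.

\bigskip

There is a matching limit for truth values. A \emph{finite-order sentence} is one of the form ``$V_{\omega+n}\vDash\beta$'', where $n\in\omega$ and $\beta$ is an $\cL_\in$-sentence. Up to equivalence in $\ZF$, these sentences are closed under Boolean combinations. For $\cA\vDash\ZF$, let $U^{\cA}$ be the union of the $V^{\cA}_{\omega+n}$ for standard $n$.

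\begin{lem}\label{FV}
Let $\cA,\cB\vDash\ZF$, and let $U^{\cA}$ and $U^{\cB}$ be identified by an $\in$-isomorphism. Let $I$ be their common $\omega$. Then every subset of $A$ that is a class of $\cA\otimes_I\cB$ is definable in $\cA$ with parameters, and likewise for $\cB$.
\end{lem}

\begin{proof}
We argue in the manner of Feferman and Vaught \cite{FV}. For each formula $\varphi(\bar x;\bar y)$ of the linked pair, we find an $\cL_\in$-formula $\varphi^*(\bar x,z)$, a standard $n$, and a $\cB$-definable function $g$ with values in $V^{\cB}_{\omega+n}$, such that
\[
[\cA,\cB]_I\vDash\varphi(\bar a;\bar b)\iff\cA\vDash\varphi^*(\bar a,g(\bar b)).
\]
This proves the lemma for $\cA$, and the case of $\cB$ is symmetric.

For an atomic formula of the first sort, take $\varphi^*=\varphi$ and $g=\emptyset$. For an atomic formula of the second sort, let $g$ be its truth value and let $\varphi^*$ be $z=1$. For $\Lambda(x,y)$, let $g(y)=\{y\}\cap\omega$ and let $\varphi^*$ be $x\in z$. For a negation or a quantifier over the first sort, keep $g$ and apply the same operation to $\varphi^*$. For a conjunction, pair the two functions; both models compute ordered pairs in $U^{\cA}=U^{\cB}$ in the same way.

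Finally, let $\psi^*$, $n$ and $g$ be given for $\psi(\bar x;\bar y,y')$. For $\exists y'\,\psi$, take the formula $(\exists w\in z)\,\psi^*(\bar x,w)$ and the function
\[
\bar b\longmapsto\{g(\bar b,b'):b'\in B\}.
\]
By separation in $\cB$, its values are elements of $V^{\cB}_{\omega+n+1}$. They have the same members in $\cA$ as in $\cB$.
\end{proof}

Let $\WO$ be the sentence saying that there is a set from which every set is ordinal definable. It follows from $V=\mathrm{HOD}$, and it provides a parametrically definable well-order of the universe. As in \cite{GL}, $\Repl$ denotes the usual replacement scheme together with the non-schematic axioms of $\ZF$.

\begin{thm}\label{definite}
Let $\tau$ be an $\cL_\in$-scheme whose instances prove $\ZF$.
\pt{a} If $\alpha$ is definite for $\tau$ in $\AS$, then $\alpha$ is equivalent in $\tau(\cL_\in)$ to a finite-order sentence.
\pt{b} If $\alpha$ is definite for $\tau$ in a finite sequential theory $T$, then $\alpha$ is equivalent in $\tau(\cL_\in)+\WO+\Con(T)$ to a finite-order sentence.
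\pt{c} A sentence is definite for $\Repl$ in $\AS$ if and only if it is equivalent in $\ZF$ to a finite-order sentence.
\end{thm}

\begin{proof}
a, b. Let $S$ be the theory in which the equivalence is claimed, and suppose that $\alpha$ has no finite-order equivalent in $S$. By compactness there are $\cA\vDash S+\alpha$ and $\cB\vDash S+\lnot\alpha$ that agree on all finite-order sentences. We may assume that the pair $(\cA,\cB)$ is countable and recursively saturated.

Match tuples $\bar a$ from $U^{\cA}$ and $\bar b$ from $U^{\cB}$ if $(V^{\cA}_{\omega+n},\bar a)\equiv(V^{\cB}_{\omega+n},\bar b)$ for all sufficiently large standard $n$. The empty tuples are matched. Given matched $\bar a,\bar b$ and a further element $a'$, all of rank below $\omega+m$, consider the conditions
\[
y\in V^{\cB}_{\omega+m}\quad\text{and}\quad(V^{\cA}_{\omega+n},\bar a,a')\equiv(V^{\cB}_{\omega+n},\bar b,y)\ \text{ for all }n\geq m.
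\]
They form a recursive type. It is finitely satisfiable, because each $V_{\omega+n}$ is definable in every higher one, so it is realized. A back-and-forth construction now gives $U^{\cA}\simeq U^{\cB}$.

By Lemma \ref{FV}, $\cA$ and $\cB$ are strong models of $\tau$ in their amalgam. They disagree on $\alpha$, which proves a. In case b, the amalgam contains the model $\omega^{\cA}$ of $\PA+\Con(T)$ and a class linear order on the disjoint union of $A$ and $B$. Lemma \ref{stretch} embeds this union in a class model $\cE$ of $T$. The images of $\cA$ and $\cB$ are strong models of $\tau$ in the frame induced on $\cE$, so $\alpha$ is not definite in $T$.

\bigskip

c. One direction is part a. The other is the first part of Zermelo's argument. Strong models of $\Repl$ satisfy separation for classes. Hence their natural numbers are strong models of $\PAm+\Ind$, and Fact \ref{fGL}a together with Ackermann's coding gives a class isomorphism between their $V_\omega$. Given a class isomorphism $F$ between their $V_{\omega+n}$, send each $x\in V_{\omega+n+1}$ to the set of $F$-images of its members. By extensionality and separation in both models, this is a class isomorphism between their $V_{\omega+n+1}$. So the models agree on all finite-order sentences.
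\end{proof}

For instance, the continuum hypothesis is definite for replacement in $\AS$. Assuming that $\ZF$ is consistent, $\mathrm{GCH}$ is not definite for any scheme axiomatizing $\ZF$ or $\ZFC$, even in the theory $\ZFC$. To see this, take a countable model of $\ZF+V=L$ and its generic extension by $\aleph_{\omega+3}$ Cohen subsets of $\aleph_{\omega+1}$. Both satisfy $\WO$ and the consistency of each finite part of $\ZFC$. They have the same $V_{\omega+n}$ and disagree on $\mathrm{GCH}$, so part b applies. The last theorem shows that further axioms do not remove the phenomenon.

\begin{thm}\label{noZF}
Let $\tau$ be an $\cL_\in$-scheme whose instances prove $\ZF$.
\pt{a} If $\tau(\cL_\in)$ is consistent, then $\tau$ is not complete in $\AS$.
\pt{b} If $\tau(\cL_\in)+\WO$ is consistent, then $\tau$ is not complete in the theory $\tau(\cL_\in)$, and hence it is not strongly internally categorical.
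\par\smallskip
In particular, if $\ZF$ is consistent, then no scheme axiomatizing $\ZF$ or $\ZFC$ is strongly internally categorical. This includes the Replacement--Tarski scheme.
\end{thm}

\begin{proof}
Let $S$ be the theory assumed to be consistent, and suppose that completeness holds. By the reflection theorem, $S$ proves $\Con(T)$ for every finite $T\subseteq\tau(\cL_\in)$. So in both cases Theorem \ref{definite} shows that every sentence $\alpha$ is equivalent in $S$ to some ``$V_{\omega+n_\alpha}\vDash\beta_\alpha$''. Since $S$ is r.e., a search through proofs makes $\alpha\mapsto(n_\alpha,\beta_\alpha)$ a total computable function. This function is representable in $\ZF$, and $\ZF$ defines satisfaction for $V_{\omega+n}$ uniformly in $n$. The diagonal lemma gives $\lambda$ with
\[
\ZF\vdash\lambda\leftrightarrow\lnot(V_{\omega+n_\lambda}\vDash\beta_\lambda).
\]
Then $S$ is inconsistent, a contradiction. The claim about strong internal categoricity follows from Fact \ref{fGL}b. For the final assertion, note that $V=L$ implies both $\WO$ and the axiom of choice.
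\end{proof}

The Replacement--Tarski scheme is categorical when replacement is assumed for the classes of the metatheory \cite[Theorem 5.3c]{GL}. Theorem \ref{noZF} shows that the first-order instances of replacement cannot take the place of that assumption.

\end{document}
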